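\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\HH}{\mathrm H}
\newcommand{\OO}{\mathcal O}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\Fa}{\mathfrak a}
\DeclareMathOperator{\Quot}{Quot}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\lev}{lev}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
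\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}

\title[The optimal stable range for the Quot scheme of points]{The optimal stable range for the cohomology\\ of the Quot scheme of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quot schemes, Hilbert schemes, cohomological stability, commuting matrices}
\subjclass[2020]{Primary 14C05; Secondary 14F25.}

\begin{document}
\begin{abstract}
We determine the exact range of degrees in which the integral cohomology ring of $\Quot^d(\OO_{\BA^n}^{\oplus r})$ agrees with its stable limit $\BZ[c_1,\ldots,c_d]/(c_d^r)$, whenever $n\geq\binom d2$ or $r\geq n+3$. For each $d$, this covers all but finitely many pairs $(n,r)$. For large $n$, the first new relation has degree $2n+2(r-1)(d-1)+(d-2)(d-3)$. We also prove a range valid for all $n$, $d$ and $r$. Finally, we determine the exact range for $\Hilb^d(\BA^n)$ for every $n\geq d-1$.
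\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The cohomology of the Grassmannian $\Gr(d,n)$ converges to a polynomial ring as $n\to\infty$, and one knows exactly how fast: the first relation among the Chern classes has degree $2(n-d+1)$. This paper studies the same question for the Quot scheme of points $\Quot^d(\OO_{\BA^n}^{\oplus r})$, which is in general singular and reducible.

The Chern classes of the rank $d$ tautological bundle $\mathcal E$ define a graded ring homomorphism
\[
\phi_n\colon\BZ[c_1,\ldots,c_d]/(c_d^r)\longrightarrow\HH^*(\Quot^d(\OO_{\BA^n}^{\oplus r}),\BZ),\qquad\deg c_i=2i.
\]
Aumonier, Graffeo, Monavari, Moschetti and Ricolfi proved that $\phi_n$ becomes an isomorphism in the limit $n\to\infty$ \cite[Thm.~5.1]{AGMMR}. This answered a question of Pandharipande, which Pielasa had studied for $d=2$ \cite{Pielasa}. At finite level, their argument controls the cohomology in degrees at most $2(n+r-d)$ \cite[Thm.~4.3]{AGMMR}. For $r=1$, the limit and the range $2n-2d+2$ are due to Hoyois, Jelisiejew, Nardin, Totaro and Yakerson \cite{HJNTY}; see \cite{GMMR} for the motivic analogue. These ranges shrink as $d$ grows.

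Our main result gives the optimal range, which for large $n$ grows quadratically with $d$.

\begin{thm}[Section \ref{sec:main}]\label{A}
Fix integers $d\geq2$ and $n,r\geq1$ such that $n\geq\binom d2$ or $r\geq n+3$. Set
\[
\sigma=\min_{1\leq l\leq d-1}\sigma_l,\qquad
\sigma_l=1+(r-1)l+(d-l)\left(n-1+\binom{l-1}2\right).
\]
Then $\phi_n$ is bijective in all degrees less than $2\sigma$, and is not injective in degree $2\sigma$. The rank of its kernel in degree $2\sigma$ is the number of indices $l$ with $\sigma_l=\sigma$.
\end{thm}

For each $d$, the hypothesis excludes only finitely many pairs $(n,r)$. The two extreme cases of the formula are
\[
\sigma=\begin{cases}
n+(r-1)(d-1)+\binom{d-2}2&\text{if }n\geq r+(d-2)/2,\\
r+(n-1)(d-1)&\text{if }n\leq r.
\end{cases}
\]
Letting $n\to\infty$ gives a new proof of \cite[Thm.~5.1]{AGMMR}. The interest lies in the case $n\geq3$, as much more is known on curves and surfaces, see for instance \cite{JL,JKMRS}.

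The next result needs no hypothesis on $n$ and $r$.

\begin{thm}[Section \ref{sec:main}]\label{B}
Fix integers $d\geq2$ and $n,r\geq1$. Then $\phi_n$ is bijective in all degrees less than
\[
2r-1+2(n-1)(d-1)\cdot\min\left\{1,\frac{2r-1}{2n+5}\right\}.
\]
\end{thm}

One might hope that the formula of Theorem \ref{A} holds in general, or at least for $n\geq C(d+r)$ with $C$ a constant. We disprove this in Proposition \ref{prop:courter}, using a classical example of Courter. Along the sequence of counterexamples, Theorem \ref{B} is asymptotically sharp.

For the Hilbert scheme we can go further. We find the optimal range for every $n\geq d-1$, which is the whole region where the earlier range is nonempty.

\begin{thm}[Section \ref{sec:hilb}]\label{C}
Fix integers $d\geq2$ and $n\geq d-1$. Set
\[
\tau=\min_{1\leq j\leq d/2}\tau_j,\qquad
\tau_j=1+j(n-1)+\binom{d-2j}2+\binom j3.
\]
Then $\phi_n\colon\BZ[c_1,\ldots,c_{d-1}]\to\HH^*(\Hilb^d(\BA^n),\BZ)$ is bijective in all degrees less than $2\tau$, and is not injective in degree $2\tau$. One has $\tau=n+\binom{d-2}2$ if and only if $n\geq2d-6$.
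\end{thm}

For example, the cohomology of $\Hilb^6(\BA^5)$ is stable exactly through degree $19$, while the earlier range covers only degree $0$.

We do not determine the optimal range for the remaining values of $(n,r)$. In particular, we do not know whether $r\geq n+3$ can be weakened to $r\geq n$ in Theorem \ref{A}.

\smallbreak
The proofs rest on an exact sequence (Proposition \ref{prop:criterion}) which expresses the failure of $\phi_n$ to be bijective through the compactly supported cohomology of varieties of commuting matrices with image in a fixed subspace. The first classes come from explicit strata, and a weight argument shows that they are relations. The main work, carried out in Sections \ref{sec:commuting} and \ref{sec:main}, is to show that all other strata contribute in higher degree. For Theorem \ref{C} we replace commuting matrices by multiplication tables.

Several underlying ideas are known. Comparing a Hilbert or Quot scheme with a vector bundle over the stack of algebras or of modules is a standard device, see \cite{HJNTY,HJ,JL}. Lemma \ref{lem:mobius} is a cohomological form of $q$-binomial inversion. Lemma \ref{lem:solomon} is a topological analogue of the divisibility theorems of Solomon and Gordon--Rodriguez-Villegas \cite{GRV}; the same cancellation between a centraliser and its unit group appears in \cite{BM}.

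\begin{conventions}
A \emph{variety} is a reduced separated scheme of finite type over $\BC$, and cohomology refers to the classical topology. Groups are linear algebraic. A \emph{bundle} is a fibre bundle associated with a principal bundle under a connected group. A \emph{stratification} is a finite partition into locally closed subsets, which can be ordered so that every initial union is closed. We use freely that Leray spectral sequences and long exact sequences in compactly supported cohomology respect mixed Hodge structures \cite{Saito}.
\end{conventions}

\section{Compactly supported cohomology in low degree}

\subsection{Vanishing ranges}
For a variety $Y$, let $\nu(Y)$ be the least $i$ such that $\HH^i_c(Y,\mathbb F)\neq0$ for some field $\mathbb F$, with $\nu(\emptyset)=\infty$. By universal coefficients, $\nu(Y)\geq a$ means that $\HH_c^i(Y,\BZ)$ vanishes for $i<a$ and is torsion-free for $i=a$. The long exact sequence of a closed subset and the Leray spectral sequence give the following rules.
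\begin{enumerate}
\item[(R1)] If the $Y_\alpha$ stratify $Y$, then $\nu(Y)\geq\min_\alpha\nu(Y_\alpha)$.
\item[(R2)] If $f\colon Y\to Y'$ is a morphism, then $\nu(Y)\geq\min_y\nu(f^{-1}(y))$.
\item[(R3)] If $Y\to Y'$ is a bundle with fibre $F$, then $\nu(Y)\geq\nu(Y')+\nu(F)$. Equality holds if $\HH_c^{\nu(F)}(F,\BQ)\neq0$.
\end{enumerate}
A group $G$ with unipotent radical $G_u$ is homeomorphic to the product of a maximal compact subgroup and a Euclidean space, whence
\[
\nu(G)=2\dim G_u+\dim G/G_u.
\]
Equality holds in (R3) for principal bundles under connected groups. On groups, $\nu$ is therefore additive in extensions and does not increase on passing to a subgroup.

\begin{definition}
A nonempty variety $Y$ with $\nu=\nu(Y)$ \emph{has defect} $\epsilon$ if $\HH_c^\nu(Y,\BQ)$ is one-dimensional of weight $\nu-\epsilon$, and $\HH_c^{\nu+1}(Y,\BQ)$ is zero or pure of weight $\nu-\epsilon+2$.
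\end{definition}

If the base and the fibre of a bundle both have a defect, then so does the total space, and both $\nu$ and the defect add. Affine spaces and flag varieties have defect $0$, while $\BC^a\setminus0$ has $\nu=1$ and defect $1$. Choosing vectors one at a time, we see that the Stiefel variety $\St(a,b)$ of injective linear maps $\BC^a\to\BC^b$, for $a\leq b$, has $\nu=a^2$ and defect $a$. Its next nonzero group $\HH^i_c$ has degree $a^2+2(b-a)+1$.

\begin{lemma}\label{lem:orbit}
Let $G$ be a connected group and $f\colon Y\to Y'$ a $G$-equivariant morphism. Then
\[
\nu(Y)-\nu(G)\geq\min_{y\in Y'}\bigl(\nu(f^{-1}(y))-\nu(G_y)\bigr),
\]
where $G_y$ is the stabiliser of $y$.
\end{lemma}
\begin{proof}
By Rosenlicht's theorem \cite{Rosenlicht}, a nonempty invariant open subset of $Y'$ has a geometric quotient. Noetherian induction, (R1) and (R2) reduce us to the case of one orbit, so that $Y=G\times^SF$ with $S=G_y$ and $F=f^{-1}(y)$. Let $S^\circ$ be the identity component of $S$. By (R3),
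\[
\nu(G\times^{S^\circ}F)=\nu(G)+\nu(F)-\nu(S).
\]
The map $G\times^{S^\circ}F\to Y$ is a finite Galois cover. Its Cartan--Leray spectral sequence gives $\nu(Y)\geq\nu(G\times^{S^\circ}F)$.
\end{proof}

\begin{lemma}\label{lem:mobius}
Let $\alpha$ be a map of vector bundles on a variety $Y$. Set
\[
Y_u=\{y\mid\dim\ker\alpha_y=u\},\qquad
\widetilde Y_i=\{(y,L)\mid L\subset\ker\alpha_y,\ \dim L=i\}.
\]
Then $\nu(Y_u)\geq\min_{i\geq u}\bigl((i-u)^2+\nu(\widetilde Y_i)\bigr)$.
\end{lemma}
\begin{proof}
For $N\gg0$, let $Z$ be the variety of triples $(y,L,h)$ with $(y,L)\in\widetilde Y_u$ and $h\in\Hom(\BC^N,\ker\alpha_y/L)$. The part of $Z$ lying over $Y_u$ is open and homeomorphic to $Y_u$. Its complement has $\nu\geq2N$ by (R2). Thus $Y_u$ and $Z$ have the same compactly supported cohomology in degrees less than $2N$.

Now stratify $Z$ by the rank of $h$. The stratum of rank $i-u$ is a $\St(i-u,N)$-bundle over a $\Gr(u,i)$-bundle over $\widetilde Y_i$. Apply (R1) and (R3), and let $N\to\infty$.
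\end{proof}

\subsection{A criterion for the stable range}\label{sec:setup}
Let $V$ be a vector space of dimension $m\geq2$, let $W$ be a finite-dimensional representation of $G=\GL(V)$, and let $\rho\geq1$. Let $X\subset\Hom(W,V)$ be a closed $G$-invariant subset which contains $0$ and contains no surjection. We assume that
\[
U=\{(x,v)\in X\times V^\rho\mid x(W)+\langle v_1,\ldots,v_\rho\rangle=V\}
\]
is a principal $G$-bundle over a projective variety $Q$. Let $\mathcal V$ be the associated vector bundle. Since $v$ is a nowhere vanishing section of $\mathcal V^{\oplus\rho}$, the Chern classes of $\mathcal V$ define a homomorphism
\[
\psi\colon\Lambda=\BZ[c_1,\ldots,c_m]/(c_m^\rho)\longrightarrow\HH^*(Q,\BZ).
\]
For $1\leq l\leq m-1$, we always write $k=m-l$. We fix a subspace $B\subset V$ of dimension $l$ and set
\[
X_l=\{x\in X\mid x(W)\subset B\},\qquad\Gamma_l=\{1+\varphi\in G\mid\varphi(V)\subset B\}.
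\]
The group $\Gamma_l$ is connected, with $\nu(\Gamma_l)=l^2+2kl$.

\begin{definition}
Let $Y\subset X_l$ be locally closed and invariant under the stabiliser of $B$ in $G$. Its \emph{level} is
\[
\lev(Y)=2\rho l+1+\nu(Y)-l^2-2kl.
\]
We call $Y$ \emph{leading} if it has defect $l-1$.
\end{definition}

\begin{prop}\label{prop:criterion}
Suppose that $X_1,\ldots,X_{m-1}$ are stratified by such subsets, all of level at least $b\geq2$.
\begin{enumerate}
\item The map $\psi$ is bijective in degrees less than $b-1$.
\item Suppose that $b$ is even, that exactly $t\geq1$ strata have level $b$, and that these are all leading. Then $\psi$ is bijective in degrees less than $b$, and its kernel in degree $b$ has rank at most $t$. Moreover:
\begin{enumerate}
\item[(a)] if no stratum has level $b+1$, this rank equals $t$;
\item[(b)] if $X_1$ is a single stratum of level $b$, this rank is positive.
\end{enumerate}
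\end{enumerate}
\end{prop}
\begin{proof}
Fix $N$ large compared with all the degrees under consideration. For a $G$-variety $Y$, let $Y_G=(Y\times\St(m,N))/G$, a bundle over $\Gr(m,N)$ with fibre $Y$. The integral groups $\HH_c^*(Y_G)$ are modules over $\BZ[c_1,\ldots,c_m]$, and all maps below are linear over this ring. Since $U_G\to Q$ is a $\St(m,N)$-bundle, we have
\begin{equation}\label{eq:Q}
\HH^i(Q)\cong\HH_c^{i+m^2}(U_G)(w),\qquad w=\tbinom m2,
\end{equation}
where $(w)$ denotes a Tate twist.

Consider the variety
\[
\Theta=\{(x,v,h)\in X\times V^\rho\times\Hom(V,\BC^N)\mid hx=0\}.
\]
Let $Z\subset\Theta$ be the closed subset where $hv=0$, and let $\Omega=\Theta\setminus Z$. No $x$ is surjective, so $\nu(\Theta)\geq2N$ by (R2). Likewise, the preimage of $U$ in $Z$ is an open copy of $U$ whose complement has $\nu\geq2N$. Hence
\begin{equation}\label{eq:Omega}
\HH_c^i(U_G)\cong\HH_c^i(Z_G)\cong\HH_c^{i+1}(\Omega_G).
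\end{equation}
On the open subset $\Omega^\circ\subset\Omega$ where $h$ is injective we have $x=0$, so $\Omega^\circ=(V^\rho\setminus0)\times\St(m,N)$. Restricting the Thom class of $(V^\rho)_G$ to the zero section gives $c_m^\rho$, and therefore
\[
\HH_c^{i+m^2+1}(\Omega^\circ_G)(w)\cong\HH_c^{i+1}((V^\rho\setminus0)_G)\cong\Lambda^i.
\]
Set $\Omega'=\Omega\setminus\Omega^\circ$ and $C^i=\HH_c^{i+m^2}(\Omega'_G)(w)$. Using \eqref{eq:Q} and \eqref{eq:Omega}, we obtain an exact sequence
\begin{equation}\label{eq:les}
\cdots\to C^i\to\Lambda^i\to\HH^i(Q)\to C^{i+1}\to\cdots.
\end{equation}

Stratify $\Omega'$ by $l=\dim\ker h$, and then by the strata of $X_l$. A stratum $Y\subset X_l$ gives a stratum $\Omega(Y)$ of $\Omega'_G$. It is a bundle over a flag variety with fibre
\[
Y\times(V^\rho\setminus B^\rho)\times\St(k,N).
\]
The middle factor is $\BC^{\rho l}\times(\BC^{\rho k}\setminus0)$, so
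\[
\nu(\Omega(Y))\geq\nu(Y)+2\rho l+1+k^2=\lev(Y)+m^2.
\]
Thus $C^i=0$ for $i<b$. In particular, the map $\Lambda\to\HH^*(Q)$ in \eqref{eq:les} is bijective in degree $0$. By linearity it equals $\pm\psi$, which proves (1).

For (2), note that $C^b$ is torsion-free. If $Y$ is leading, then equality holds in the last display and $\Omega(Y)$ has defect $(l-1)+1+k=m$. So $C^b\otimes\BQ$ has dimension at most $t$ and is pure of weight $b+m^2-m-2w=b$. Since $\Lambda^{b-1}=0$, the group $\HH^{b-1}(Q)$ injects into $C^b$. It has weights at most $b-1$, because $Q$ is projective \cite{Deligne}, and therefore vanishes. Hence $\psi$ is bijective in degrees less than $b$, and $C^b$ is its kernel in degree $b$.

In case (a), the contributions of the strata to $C^{b+1}$ have weight $b+2$. The connecting maps out of the contributions to $C^b$ then vanish rationally, so $C^b$ has rank $t$. In case (b), the stratum $\Omega(X_1)$ is open in $\Omega'_G$ and its complement has $\nu\geq b+m^2$. Its contribution therefore injects into $C^b$.
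\end{proof}

\section{Quot schemes and commuting matrices}\label{sec:commuting}

\subsection{First estimates}
The inclusion of the punctual Quot scheme $\Quot^d(\OO_{\BA^n}^{\oplus r})_0$ into $\Quot^d(\OO_{\BA^n}^{\oplus r})$ is a homotopy equivalence, by \cite[Thm.~2.2, Cor.~2.3]{Totaro} and \cite[Lemma 4.2]{AGMMR}. Let $Q$ be the reduced punctual Quot scheme. We are in the situation of Section \ref{sec:setup} with $m=d$, $\rho=r$ and $W=V^n$, where $X$ is the variety of $n$-tuples of commuting nilpotent endomorphisms of $V$. Indeed, $U$ is then the frame bundle of $\mathcal E|_Q$, and $\psi=\phi_n$.

Let $R=\BC[[x_1,\ldots,x_n]]$, with maximal ideal $\Fm$. Let $\mathcal N_l$ be the variety of $n$-tuples of commuting nilpotent endomorphisms of $B$. A point of $\mathcal N_l$ makes the dual space $M=B^*$ into an $R$-module of length $l$. We set
\[
g=\dim M/\Fm M,\qquad\delta=\dim\Tor_1^R(M,\BC)-g.
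\]
Thus $M$ has a minimal presentation with $g$ generators and $g+\delta$ relations. For a $\GL(B)$-invariant locally closed subset $Y\subset\mathcal N_l$, we put
\[
\lambda(Y)=l^2-\nu(Y),
\]
and we write $Y^+$ for the preimage of $Y$ under the restriction map $X_l\to\mathcal N_l$.

\begin{lemma}\label{lem:basic}
Let $Y$ be as above.
\begin{enumerate}
\item At every point of $\mathcal N_l$ one has $\delta\geq n-1$ and $\delta\geq gn-l$.
\item If $\delta$ is constant on $Y$, then $Y^+\to Y$ is a vector bundle and
\[
\lev(Y^+)=2rl+1+2k\delta-\lambda(Y).
\]
\item If $g$ is constant on $Y$, then $\lambda(Y)\leq2gl-g^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
A proper ideal generated by the maximal minors of a $g\times(g+\delta)$ matrix has height at most $\delta+1$ \cite{EN}. Since $M$ has finite length, this gives $\delta\geq n-1$. The exact sequence
\[
0\to\Tor_1^R(M,\BC)\to\Fm\otimes M\to M\to M/\Fm M\to0
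\]
gives $\dim\Fm\otimes M=l+\delta$. As $\Fm\otimes M$ surjects onto $\Fm/\Fm^2\otimes M/\Fm M$, part (1) follows.

To extend a point of $\mathcal N_l$ to a point of $X_l$, one chooses, for each vector in a basis of a complement of $B$, elements $\xi_1,\ldots,\xi_n\in B$ with $x_i\xi_j=x_j\xi_i$. These form the space $\Hom_R(\Fm,B)=(\Fm\otimes M)^*$. So $Y^+$ is a vector bundle of rank $k(l+\delta)$, which gives (2).

Finally, the kernel of $\Aut M\to\GL(M/\Fm M)$ has dimension at most $g(l-g)$, so $\nu(\Aut M)\leq2g(l-g)+g^2$. Part (3) follows from Lemma \ref{lem:orbit} applied to the identity of $Y$.
\end{proof}

The next estimate treats $X_l$ as a whole.

\begin{lemma}\label{lem:solomon}
One has $\lev(X_l)\geq2rl+1-l$.
\end{lemma}
\begin{proof}
We first show that the nilpotent cone in $\End(\BC^a)$ has $\nu\geq a^2-a$. Its complement is smooth and covered by $a$ affine open subsets, so it has no cohomology above degree $a^2+a-1$. By Poincar\'e duality the complement has $\nu\geq a^2-a+1$, and the long exact sequence gives the claim.

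Now apply Lemma \ref{lem:orbit} to the $\Gamma_l$-equivariant map on $X_l$ which forgets $x_n$. A nonempty fibre is the set of nilpotent elements in the possibly nonunital algebra
\[
\mathfrak z=\{\varphi\in\Hom(V,B)\mid\varphi x_i=x_i\varphi\text{ for }i<n\},
\]
and the corresponding stabiliser is $(1+\mathfrak z)\cap G$. By Wedderburn's theorem, $\mathfrak z=\mathfrak r\oplus\prod_i\End(\BC^{a_i})$, where $\mathfrak r$ is the radical. The unit of the semisimple part is an idempotent with image in $B$, so $\sum a_i\leq l$.

The fibre is the product of $\mathfrak r$ and the nilpotent cones, so it has $\nu\geq2\dim\mathfrak r+\sum(a_i^2-a_i)$. The stabiliser has $\nu=2\dim\mathfrak r+\sum a_i^2$. Therefore $\nu(X_l)-\nu(\Gamma_l)\geq-l$.
\end{proof}

\subsection{Modules with few relations}
Lemma \ref{lem:basic}(3) is too weak when $g$ is large compared with $\delta/(n-1)$. We show that the length of $M$ is then large, and use this to obtain a better bound. Write
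\[
p=n-1,\qquad\Fa=(x_1,\ldots,x_p),\qquad y=x_n,\qquad D=\BC[[y]],\qquad T=M/\Fa M.
\]
For $p\geq1$ we set $\gamma=\delta/p$, so that $\gamma\geq1$.

\begin{lemma}\label{lem:length}
Suppose that $p\geq2$. Then $\dim\End_DT\leq\gamma l$. If moreover $g\geq7\gamma/2$, then $l\geq gp^2/2$ and $l\geq7$.
\end{lemma}
\begin{proof}
A minimal presentation matrix of $M$ has rank $g$ modulo $\Fa$. After column operations over $D$, we may assume that its last $\delta$ columns vanish modulo $\Fa$. Let $F$ be the cokernel of the first $g$ columns. This square matrix is injective modulo $\Fa$, so $\operatorname{gr}_\Fa F=T[x_1,\ldots,x_p]$. Thus $\Fa^iF/\Fa^{i+1}F$ is the sum of $N_i=\binom{p+i-1}i$ copies of $T$.

We have $M=F/L$, where $L$ is generated by $\delta$ elements of $\Fa F$. The image of $L$ in $F/\Fa^{i+1}F$ is generated over $D$ by $\delta\binom{p+i-1}{i-1}=i\gamma N_i$ elements. As $D$ is a principal ideal domain, the same holds for each of its subquotients.

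Put $t_a=\dim y^{a-1}T/y^aT$, so that $t_1=g$ and $\dim\End_DT=\sum_at_a^2$. For $M_i=\Fa^iM/\Fa^{i+1}M$, the previous paragraph gives
\[
\dim y^{a-1}M_i/y^aM_i\geq N_i(t_a-i\gamma).
\]
Summing over $a$ and $i$, we find
\[
l\geq\gamma\sum_af(t_a/\gamma),\qquad f(z)=\sum_{i\geq0}N_i\max\{z-i,0\}.
\]
The function $f$ is convex, and is linear between consecutive integers. At an integer $z\geq0$ we have $f(z)=\binom{p+z}{p+1}\geq\binom{z+2}3\geq z^2$. Hence $f(z)\geq z^2$ for all real $z\geq0$, which proves the first assertion.

By convexity, $f(z)/z$ is nondecreasing. If $g\geq7\gamma/2$, we get
\[
\frac lg\geq\frac{f(7/2)}{7/2}=\frac{(p+2)(p+3)(p+7)}{42}\geq\frac{p^2}2,
\]
where the last inequality reads $p(p^2-9p+41)+42\geq0$. In particular $l\geq2g\geq7$.
\end{proof}

\begin{prop}\label{prop:loss}
Suppose that $n,l\geq2$. Let $Y\subset\mathcal N_l$ be the locus where $\delta$ takes a given value $u=p\gamma\geq p$. Then
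\[
\lambda(Y)\leq(7\gamma+1)(l-1).
\]
\end{prop}
\begin{proof}
By (R1), we may replace $Y$ by the locus where $g$ and $\dim T$ also take given values. If $g\leq7\gamma/2$, then Lemma \ref{lem:basic}(3) suffices, because $2gl-g^2\leq2g(l-1)+1$. If $n=2$, then the dual module $B$ has $\dim\Tor_2^R(M,\BC)=u=\gamma$ generators, and the same argument applied to $B$ suffices. We may thus assume that $p\geq2$ and $g>7\gamma/2$.

We view the $x_i$ as operators on $M$. Consider the $\GL(B)$-equivariant map on $Y$ which records $x_1,\ldots,x_p$ and the endomorphism of $T$ induced by $y$. Fix a point of $Y$, with last operator $y_0$. Let $E$ be the commutant of $x_1,\ldots,x_p$, and let
\[
J=\{\varphi\in E\mid\varphi(M)\subset\Fa M\},\qquad P=y_0+J.
\]
Since $J$ is a nilpotent ideal of $E$, every $y\in P$ is nilpotent, and it makes $M$ into an $R$-module with $g$ generators. The fibre through our point is the locus $P_u\subset P$ where $\delta=u$. The stabiliser of its image is an extension of a subgroup of $\Aut_DT$ by $1+J$. By Lemma \ref{lem:length}, it has
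\begin{equation}\label{eq:stab}
\nu\leq2\dim J+2\gamma l.
\end{equation}

We now bound $\nu(P_u)$. The first Koszul homology $K=\HH_1(x_1,\ldots,x_p;M)$ is an $E$-module independent of $y$. There is an exact sequence
\[
0\to\coker(y|_K)\to\Tor_1^R(M,\BC)\to\ker(y|_T)\to0,
\]
and $\dim\ker(y|_T)=g$. Hence $\delta=\dim\ker(y|_K)$, and Lemma \ref{lem:mobius} applies, with
\[
\widetilde P_i=\{(y,L)\mid y\in P,\ L\subset\ker(y|_K),\ \dim L=i\}.
\]
The group $1+J$ acts on $\widetilde P_i$, and we use Lemma \ref{lem:orbit} in two ways.

First, project to $P$. The stabiliser of $y$ has dimension at most $\dim\End_RM\leq gl$, so
\[
\nu(\widetilde P_i)\geq2\dim J-2gl.
\]
Second, pass to the principal $\GL_i$-bundle of bases $\xi$ of $L$, and project to $\xi\in K^i$. A nonempty fibre is a coset of $J_\xi=\{\varphi\in J\mid\varphi\xi=0\}$, and the stabiliser is $1+J_\xi$. These have the same $\nu$, so
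\[
\nu(\widetilde P_i)\geq2\dim J-i^2.
\]
Set $\kappa=\sqrt{2gl}$. Lemma \ref{lem:mobius} now gives
\[
2\dim J-\nu(P_u)\leq\max_{i\geq u}\bigl(\min\{i,\kappa\}^2-(i-u)^2\bigr)\leq2u\kappa.
\]
By Lemma \ref{lem:length} we have $\kappa\leq2l/p$, so $2u\kappa\leq4\gamma l$. Combining this with \eqref{eq:stab} and Lemma \ref{lem:orbit}, we obtain $\lambda(Y)\leq6\gamma l$. Since $l\geq7$, this is at most $7\gamma(l-1)$.
\end{proof}

\begin{corollary}\label{cor:level}
For $n\geq1$ and $2\leq l\leq d-1$, one has
\[
\lev(X_l)\geq2rl+1+2(n-1)k-8(l-1).
\]
\end{corollary}
\begin{proof}
If $2pk\leq7l-8$, this follows from Lemma \ref{lem:solomon}. Otherwise $p\geq1$ and $2pk\geq7(l-1)$. For the locus $Y$ where $\delta=p\gamma$, Proposition \ref{prop:loss} gives
\[
2k\delta-\lambda(Y)\geq\gamma\bigl(2pk-7(l-1)\bigr)-(l-1)\geq2pk-8(l-1).
\]
We conclude by Lemma \ref{lem:basic}(2) and (R1).
\end{proof}

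\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec:main}

We first identify the strata responsible for the relations. Suppose that $n\geq l-1$, and let $Y_l\subset\mathcal N_l$ be the locus where $M$ is cyclic and $\Fm^2M=0$. A point of $Y_l$ consists of a hyperplane $M'\subset M$ and a surjection $(M/M')^n\to M'$. Thus $Y_l$ is a $\St(l-1,n)$-bundle over $\BP^{l-1}$. It has defect $l-1$, and $\lambda(Y_l)=2l-1$.

On $Y_l$, the annihilator of $M$ is minimally generated by $n-l+1$ linear forms and $\binom l2$ quadrics, so $\delta=n-1+\binom{l-1}2$. By Lemma \ref{lem:basic}(2),
\begin{equation}\label{eq:leading}
Y_l^+\text{ is leading, of level }2\sigma_l.
\end{equation}
Note that $Y_1^+=X_1$.

\begin{proof}[Proof of Theorem \ref{A}]
Suppose first that $r\geq n+3$. Since $\sigma_l-\sigma_1=(r-n)(l-1)+k\binom{l-1}2$, the minimum is attained only at $l=1$. For $l\geq2$, Corollary \ref{cor:level} reads
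\[
\lev(X_l)\geq2\sigma_1+1+2(r-n-3)(l-1)>2\sigma_1.
\]
Take each $X_l$ as a single stratum. The result follows from Proposition \ref{prop:criterion}(2)(b), with $t=1$.

Suppose now that $n\geq\binom d2$. Stratify $\mathcal N_l$ by $g$, then by $\dim\Fm^2M$, then by $\delta$. One stratum is $Y_l$. By \eqref{eq:leading} and Proposition \ref{prop:criterion}(2)(a), it suffices to show that every other nonempty stratum $Y$ satisfies
\begin{equation}\label{eq:margin}
\lev(Y^+)-2\sigma_l=2k\left(\delta-n+1-\binom{l-1}2\right)+2l-1-\lambda(Y)\geq2.
\end{equation}

Assume that $g\geq2$. By Lemma \ref{lem:basic}, the difference in \eqref{eq:margin} is at least
\[
2k\left((g-1)n-\binom l2\right)-(g-1)(2l-g-1).
\]
Since $n\geq\binom{l+1}2=\binom l2+l$, the first term is at least $2(g-1)l$. The difference is therefore at least $g^2-1\geq3$.

Assume that $g=1$, so that $M\cong A=R/I$. Let $e$ be the embedding dimension of $A$, and let $s=\dim\Fm_A^2=l-1-e\geq1$. The ideal $I$ needs at least $n-e+\binom{e+1}2-s$ generators, so
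\[
\delta\geq n-1+\binom e2-s\geq n-1+\binom{l-1}2-s(l-1).
\]
To bound $\lambda(Y)$ we use the fibration by tangent spaces, as in \cite{GMMR}. Send a point of $Y$ to the space of linear forms whose image in $A$ lies in $\Fm_A^2$. By (R2) and $\GL_n$-symmetry, it suffices to treat the fibre where $x_{e+1},\ldots,x_n\in\Fm_A^2$.

On this fibre, apply Lemma \ref{lem:orbit} to the map recording $x_1,\ldots,x_e$. These operators generate $A$, and $\delta$ depends only on $A$ and $n$. So the nonempty fibres are the affine spaces $(\Fm_A^2)^{n-e}$. The stabilisers are the groups $A^\times$, which have $\nu=2l-1$. Hence $\lambda(Y)\leq2l-1-2s(n-e)$, and the difference in \eqref{eq:margin} is at least $2s(n-e-k(l-1))$. This is at least $2$, because
\[
e+k(l-1)\leq(k+1)(l-1)-1\leq\frac{d^2}4-1\leq n-1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Set $\theta=\min\{1,(2r-1)/(2n+5)\}$ and $b=2r+2\theta(n-1)(d-1)$. We have $\lev(X_1)=2\sigma_1\geq b$. For $l\geq2$, average the bounds of Lemma \ref{lem:solomon} and Corollary \ref{cor:level} with weights $1-\theta$ and $\theta$. This gives
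\[
\lev(X_l)\geq b+(l-1)\bigl(2r-1-\theta(2n+5)\bigr)\geq b,
\]
and Proposition \ref{prop:criterion}(1) applies.
\end{proof}

We now show that the hypothesis $n\geq\binom d2$ cannot be replaced by a linear one.

\begin{prop}\label{prop:courter}
Fix an integer $C\geq2$, and let $d=r=14^t$ and $n=Cd$. As $t\to\infty$, the first degree in which $\phi_n$ is not bijective is $(2+o(1))d^2$, whereas $2\min_l\sigma_l=(3+o(1))d^2$.
\end{prop}
\begin{proof}
The last assertion holds because $\min_l\sigma_l=\sigma_{d-1}$. The lower bound $(2+o(1))d^2$ is Theorem \ref{B}.

Courter \cite{Courter} constructed a local maximal commutative subalgebra of $\End(\BC^{14})$ of dimension $13$. A basis of its maximal ideal makes $\BC^{14}$ into a module $M_0$ over a polynomial ring in $12$ variables, with $\dim\End M_0=13$. Let $M$ be the external tensor product of $t$ copies of $M_0$, and let the remaining $n-12t$ variables act as zero. By the K\"unneth formula,
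\[
\dim\Ext^1(M,M)=t\,13^{t-1}\dim\Ext^1(M_0,M_0)+(n-12t)13^t=o(d^2).
\]
The tangent space to the Quot scheme at a quotient $\OO_{\BA^n}^{\oplus r}\to M$ has dimension at most $rd+\dim\Ext^1(M,M)$. So $Q$ has an irreducible component $Z$ of dimension $a\leq(1+o(1))d^2$.

Choose a smooth point $z$ of $Q$ lying on $Z$. Let $\eta\in\HH^{2a}(Q,\BZ)$ be the image of a generator of $\HH^{2a}(Q,Q\setminus z;\BZ)$. It pairs to $\pm1$ with $[Z]$, and $c_1(\mathcal E)\eta=0$. But $c_1$ is not a zero divisor in $\BZ[c_1,\ldots,c_d]/(c_d^r)$. Hence $\phi_n$ fails to be surjective in degree $2a$ or fails to be injective in degree $2a+2$.
\end{proof}

\section{The Hilbert scheme case}\label{sec:hilb}

In this section we prove Theorem \ref{C}. For $d=2$ the punctual Hilbert scheme is $\BP^{n-1}$ and the statement is clear. We therefore assume that $m=d-1\geq2$ and $n\geq m$.

We now apply Section \ref{sec:setup} with $\dim V=m$, $W=\Sym^2V$ and $\rho=n$, taking for $X$ the variety of commutative, associative and nilpotent products on $V$. Then $Q$ is the reduced punctual Hilbert scheme, $\mathcal V$ is the bundle of maximal ideals, and $\mathcal E|_Q=\OO\oplus\mathcal V$. So $\phi_n$ agrees with $\psi$ in degrees less than $2mn$. This is enough, since $\tau\leq\tau_1=n+\binom{m-1}2<mn$.

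A point of $X_l$ is a product with $V\cdot V\subset B$. We attach to it the subspaces
\[
S=\{b\in B\mid bV=0\}\subset K=\{b\in B\mid bB=0\}.
\]
By nilpotence, $S\neq0$. We stratify $X_l$ by the closed subset $X_l'$ where $\dim S\geq2$, and the loci $X_{l,j}$ where $\dim S=1$ and $\dim K=j$.

\begin{lemma}\label{lem:socle1}
The stratum $X_{l,j}$ is empty unless $j\leq d/2$. If $j\leq d/2$, then $X_{j,j}$ is leading of level $2\tau_j$, and
\[
\lev(X_{l,j})\geq2\tau_j+(l-j)(2j-1)\qquad\text{for }l\geq j.
\]
\end{lemma}
\begin{proof}
At a point of $X_{l,j}$ we have $V\cdot(VK)\subset BK=0$, so $VK\subset S$. Multiplication thus gives an injection
\begin{equation}\label{eq:inj}
K/S\hookrightarrow\Hom(V/B,S).
\end{equation}
Hence $j-1\leq k\leq m-j$, that is, $j\leq d/2$.

Let $L$ be the space of linear maps $q\colon\Sym^2(V/B)\to K$ such that $q(a,a')\cdot a''$ is symmetric in $a,a',a''$. It contains $\Hom(\Sym^2(V/B),S)$. By \eqref{eq:inj}, the quotient is the third symmetric power of a space of dimension $j-1$. So
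\[
\dim L=\binom{k+1}2+\binom{j+1}3.
\]
A commutative product is associative exactly when $(aa')a''$ is symmetric. Adding an element of $L$ to the product therefore preserves associativity. It does not change the restriction to $V\times B$, so it also preserves nilpotence, $S$ and $K$.

If $l=j$, then $K=B$. A point of $X_{j,j}$ then consists of a line $S\subset B$, an injection \eqref{eq:inj} and, once a complement of $B$ is fixed, an element of $L$. So $X_{j,j}$ is a vector bundle over a $\St(j-1,k)$-bundle over $\BP^{j-1}$. It is leading, and since $d-2j=k+1-j$, its level is
\[
2nj+1+(j-1)^2+k(k+1)+2\binom{j+1}3-j^2-2kj=2\tau_j.
\]

For general $l$, we apply Lemma \ref{lem:orbit} to the map restricting the product to $V\times B$, and to the group $G'=\{1+\varphi\in G\mid\varphi(B)=0\}$. We have $\nu(G')=k^2+2kl$. Each fibre is invariant under translation by $L$, so it has $\nu\geq2\dim L$. The stabiliser consists of the elements of $G'$ with $\varphi(V)\subset N$, where $N=\{a\in V\mid aB=0\}$.

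To find $\dim N$, choose a linear form $\omega$ on $B$ which is nonzero on $S$. Every nonzero ideal contained in $B$ contains $S$. So the pairing $(a,b)\mapsto\omega(ab)$ on $V\times B$ has left kernel $N$ and right kernel $S$, and $\dim N=k+1$. Since $N\cap B=K$, the stabiliser has dimension $k(k+1)$ and reductive quotient $\GL(N/K)$. It thus has $\nu=2k(k+1)-(k+1-j)^2$, and we conclude that
\[
\nu(X_{l,j})\geq2k(l-j)+(j-1)^2+k(k+1)+2\binom{j+1}3.
\]
Substituting in the definition of the level gives
\[
\lev(X_{l,j})\geq2\tau_j+(l-j)\bigl(2(n-m+j)-1\bigr),
\]
and the lemma follows from $n\geq m$.
\end{proof}

\begin{lemma}\label{lem:socle2}
One has $\lev(X_l')\geq2\tau_1+1$.
\end{lemma}
\begin{proof}
Let $Z_s$ be the variety of pairs consisting of a point of $X_l$ and an $s$-dimensional subspace $S'\subset S$. By Lemma \ref{lem:mobius} and (R1), we have $\nu(X_l')\geq\min_{s\geq2}\nu(Z_s)$.

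Fix $s\geq2$. We apply Lemma \ref{lem:orbit} to the group $\Gamma_l$ and the map on $Z_s$ which records $S'$ and the induced product on $A=V/S'$. At a point of the image, put
\[
e=\dim A/A^2=k+a,\qquad b=\dim A^2.
\]
Then $a\geq0$, $m=s+e+b$ and $l=s+a+b$. The fibre is invariant under translation by $\Hom(\Sym^2(A/A^2),S')$, so it has $\nu\geq se(e+1)$.

We filter the stabiliser in three steps. The elements acting trivially on $A$ form a group with $\nu=s^2+2s(e+b)$. The algebra automorphisms of $A$ which are trivial on $A/A^2$ form a group of dimension at most $eb$. The automorphisms of $A/A^2$ which induce the identity on $V/B$ form a group with $\nu=a^2+2ak$. Hence $\lev(X_l')$ is at least the minimum of the numbers
\[
2nl+1+se(e-1)-s^2-2sb-2eb-a^2-2ak.
\]
Subtract $2\tau_1=2n+(m-1)(m-2)$, and use the inequalities $2n(l-1)\geq2m(l-1)$ and $2ma\geq a^2+2ak$. The difference is at least
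\begin{align*}
&2m(s+b-1)+1+se(e-1)-s^2-2sb-2eb-(m-1)(m-2)\\
&\qquad=(b-e)^2+(b-e)+1+(s-2)(e^2-e+1),
\end{align*}
which is at least $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
The strata $X_{j,j}$ with $1\leq j\leq d/2$ are leading, of level $2\tau_j$. By Lemmas \ref{lem:socle1} and \ref{lem:socle2}, every other stratum has level at least $\min\{2\tau_1+1,2\tau+3\}$. So Proposition \ref{prop:criterion}(2) applies with $b=2\tau$. If $\tau<\tau_1$, we are in case (a). If $\tau=\tau_1$, we are in case (b), because $X_1=X_{1,1}$.

The last assertion is clear for $d\leq3$. For $d\geq4$, it holds because $\tau_j$ is a convex function of $j$ and $\tau_2-\tau_1=n-2d+6$.
\end{proof}

\end{document}
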